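\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,geometry,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Kf}[2]{K_0(#2)_{(#1)}}
\newcommand{\ww}{\mathsf{w}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
Haution derived reduced Steenrod operations modulo a prime $p$ from a decomposition of the $p$-th Adams operation along the topological filtration. He proved this decomposition for varieties whose cycles admit a weak desingularization. We deduce it from a dimension count for graded modules over a polynomial ring. No singularities have to be resolved, so the theorem holds for every quasi-projective variety over every field, including those of characteristic $p$.
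\end{abstract}
\title[Reduced Steenrod operations without resolution]{Reduced Steenrod operations without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Introduction}
Steenrod operations on Chow groups modulo $p$ were constructed by Voevodsky \cite{Voe} and Brosnan \cite{Bro} over fields of characteristic other than $p$. In characteristic $p$ they came much later, through motivic homotopy theory \cite{Pri,AE}. The whole motivic Steenrod algebra has now been determined in that case by Bachmann and Hopkins \cite{BH}.

In the meantime Haution had found a route through $K$-theory, modelled on work of Atiyah \cite{Ati}. His main theorem \cite[Theorem~6.2]{Hau} says that the homological Adams operation sends a class $x$ supported in dimension $d$ to a sum
\[
\psi_p(x)=\sum_k p^{-d-k}\otimes x_k,
\]
where $x_k$ is supported in dimension $d-k(p-1)$. The $x_k$ represent the reduced Steenrod operations of $x$.

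That theorem assumes that cycles come from local complete intersection varieties, up to multipliers prime to $p$. The proof evaluates $\psi_p$ on such cycles by the Riemann--Roch theorem, expands Bott's class along the gamma filtration by the splitting principle, passes to the topological filtration, and removes the multipliers by a B\'ezout identity. To check the assumption one needs Demazure's resolution of Schubert varieties, or Gabber's alterations. The later treatment by the Chern character \cite{Hau-int} also uses Gabber's theorem, and in characteristic $p$ it is limited to codimension less than $p(p-1)$.\\

We prove the theorem by counting dimensions. Let $\zeta$ be a primitive complex $p$-th root of unity. The Hilbert series of a module of dimension $n$, over a polynomial ring with weights prime to $p$, has a value at $\zeta$ whose denominator divides $(1-\zeta)^n$. Lemma~\ref{lem:dim} is this fact with coefficients in a Grothendieck group. We apply it to one algebra built from the homogeneous coordinate ring $A$ of a cycle. Away from characteristic $p$ this algebra is $A^{\otimes p}$. In characteristic $p$ it is obtained by adjoining to $A$ the first $p-1$ derivatives of its elements. Both have dimension $p\dim A$, and the theorem follows because $p$ is a unit times $(1-\zeta)^{p-1}$.

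The proof ends in Section~\ref{sec:main}. Once $\psi_p$ is defined, it needs only commutative algebra and the descriptions of the Adams operation by cyclic powers and by Frobenius (Lemma~\ref{lem:psi}). It uses no Riemann--Roch formula, gamma filtration, splitting principle or desingularization, and the assumption on cycles disappears. A reader who prefers to keep that assumption and to use Riemann--Roch will find a shortened form of the original argument in Remark~\ref{rem:old}.

In Section~\ref{sec:st} we recover the reduced Steenrod operations. In Section~\ref{sec:deg} we obtain the degree formula of \cite{Hau} over any field, and the integrality of the Chern character conjectured in \cite{Hau-int}. We know of no earlier proof of the decomposition in this generality, although it may be deducible from \cite{BH}.\\

\paragraph{\bf Sources of the ideas}
The description of Adams operations by cyclic powers is due to Atiyah \cite{Ati}, and was developed with supports in \cite{Hau-th,BMTW}. Our treatment of characteristic not $p$ follows this idea, and is close to the proofs of Riemann--Roch by Nori \cite{Nor} and K\"ock \cite{Koc}. The filtration behind \eqref{eq:PR} is the one used by Pink and R\"ossler \cite{PR}. Euler characteristics at $\zeta$ for a differential with $D^p=0$ are familiar from \cite{Kap,Kho}, and replacing the cyclic group by an infinitesimal one is suggested in the introduction of \cite{AE}. The main new step is Proposition~\ref{prop:jets}. The last two sections adapt arguments of \cite{Hau,Hau-int}.

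\section{Notations}
We fix a prime $p$. A \emph{variety} is a quasi-projective scheme over a field $F$.\\

\paragraph{\bf Grothendieck groups}
We write $K_0(X)$ and $K^0(X)$ for the Grothendieck groups of coherent sheaves and of vector bundles. The subgroup $\Kf{d}{X}$ is generated by the sheaves supported in dimension at most $d$, or equivalently by the classes $[\Oc_Z]$ with $Z\subset X$ closed and integral of dimension at most $d$. If $X$ is integral of dimension $d$, the generic rank $K_0(X)\to\Z$ has kernel $\Kf{d-1}{X}$. Additive maps are extended linearly to larger coefficient rings without change of notation.\\

\paragraph{\bf Adams operations}
Embed $X$ as a closed subvariety of a smooth variety $M$. Then $K_0(X)$ is also the Grothendieck group of bounded complexes of vector bundles on $M$ which are exact off $X$. Gillet and Soul\'e \cite[\S4]{GS} define operations $\lambda^i$ on this group by applying exterior powers to the simplicial bundle associated with a complex. The operation $\psi^p$ is the $p$-th Newton polynomial in the $\lambda^i$. It is additive and multiplicative, commutes with pull-backs and with enlargement of supports, and multiplies the Koszul complex of a regular sequence of length $c$ by $p^c$.

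Bott's class $\theta^p\colon K^0(X)\to(\Z[1/p]\otimes K^0(X))^\times$ is the multiplicative characteristic class whose value on a line bundle $L$ is $1+[L]^{-1}+\dots+[L]^{1-p}$. The \emph{homological Adams operation} is
\[
\psi_p=\theta^p(-T_M|_X)\cdot\psi^p\colon K_0(X)\to\Z[1/p]\otimes K_0(X).
\]
It does not depend on the embedding \cite[Th\'eor\`eme~7]{Sou}. By its definition, it commutes with push-forward along closed embeddings, with restriction to open subvarieties, and with field extensions. If $X$ is integral of dimension $d$, then $\Oc_X$ is generically resolved by a Koszul complex, so
\begin{equation}\label{eq:rank}
\rank\psi_p[\Oc_X]=p^{-d}.
\end{equation}

\section{A cyclotomic lattice}
Let $\zeta\in\mathbb{C}$ be a primitive $p$-th root of unity and $\pi=1-\zeta$. Recall that $\Z[\zeta]/\pi=\Fp$. For $w$ prime to $p$, the element $u_w=(1-\zeta^w)/\pi$ is a unit of $\Z[\zeta]$ congruent to $w$ modulo $\pi$. Hence $p/\pi^{p-1}=u_1\cdots u_{p-1}$ is a unit congruent to $-1$.

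For a variety $X$, put $V(X)=\Z[\zeta,1/p]\otimes K_0(X)$ and
\[
\Lambda=\Lambda(X)=\sum_{i\geq0}\pi^i\,\Z[\zeta]\cdot\Kf{i}{X}\ \subset\ V(X).
\]
Every element of $V(X)/\Lambda$ is killed by a power of $p$. So for $v\in V(X)$, $n\in\Z$ and an integer $\lambda$ prime to $p$,
\begin{equation}\label{eq:cancel}
\lambda v\in\pi^n\Lambda\quad\Longrightarrow\quad v\in\pi^n\Lambda.
\end{equation}

\begin{lemma}\label{lem:line}
Let $L$ be a line bundle on $X$. Then $c=(1-[L])/\pi$ is a nilpotent endomorphism of $\Lambda$. For $w$ prime to $p$, the operator $(1-\zeta^w[L])/\pi$ is an automorphism of $\Lambda$.
\end{lemma}
\begin{proof}
The bundle $L$ is generically trivial on each integral subvariety, so $1-[L]$ maps $\Kf{i}{X}$ into $\Kf{i-1}{X}$. The second operator is $u_w+\zeta^wc$.
\end{proof}

\section{Koszul homology and dimension}\label{sec:dim}
In this section and the next, $X\subset\PP^m$ is closed and integral of dimension $d$. Its homogeneous coordinate ring is $A=R/I$, where $R=F[t_0,\dots,t_m]$. We put $\ell=[\Oc_X(-1)]$.

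Consider a polynomial ring $S=R[y_1,\dots,y_r]$ graded by a \emph{degree} in $\Z$ and a \emph{weight} in $\Z/p$. Each $t_i$ has degree $1$ and weight $0$, and $y_s$ has degree $e_s>0$ and weight $w_s\neq0$. We regard $R=S/(y)$ as an $S$-module. A finitely generated bigraded $S$-module $N$ is \emph{admissible} if a power of $I$ kills $N/(y)N$. This is a condition on the support of $N$, so it passes to subquotients.

A finitely generated bigraded $R$-module $Q$ killed by a power of $I$ has a class $[Q]=\sum_w\zeta^w[\widetilde{Q}_w]\in V(X)$, where $\widetilde{Q}_w$ is the sheaf on $\PP^m$ defined by the part of weight $w$. For $N$ admissible, we set
\[
h(N)=\prod_{s=1}^r(1-\zeta^{w_s}\ell^{e_s})^{-1}\cdot\sum_i(-1)^i\,[\Tor_i^S(N,R)]\ \in V(X).
\]
The function $h$ is additive in short exact sequences. Raising all degrees by $e$ and all weights by $w$ multiplies it by $\zeta^w\ell^e$. If every $y_s$ kills $N$, then the Koszul complex computing $\Tor$ has zero differential, and $h(N)=[N]$.

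\begin{lemma}\label{lem:dim}
If $N$ is admissible of Krull dimension at most $n$, then $h(N)\in\pi^{1-n}\Lambda$. In particular, if $\dim N=p(d+1)$, then $p\,h(N)\in\pi^{-pd}\Lambda$.
\end{lemma}
\begin{proof}
We use induction on the number of variables $y_s$ which do not kill $N$. If there are none, then $h(N)=[N]$ lies in $\Z[\zeta]\cdot\Kf{n-1}{X}\subset\pi^{1-n}\Lambda$.

Otherwise choose such a variable $y_s$. The $y_s$-power torsion of $N$ has a finite filtration with quotients killed by $y_s$, and the induction hypothesis applies to these. We may therefore assume that $y_s$ acts injectively on $N$. Then $\dim N/y_sN\leq n-1$, so
\[
(1-\zeta^{w_s}\ell^{e_s})\,h(N)=h(N/y_sN)\in\pi^{2-n}\Lambda.
\]
Now apply Lemma~\ref{lem:line}.
\end{proof}

\section{Cyclic powers, jets}\label{sec:jets}
Put $\theta=1+\ell+\dots+\ell^{p-1}=\prod_{w=1}^{p-1}(1-\zeta^w\ell)$. With $M=\PP^m$, the Euler sequence gives
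\begin{equation}\label{eq:euler}
\psi_p=p\,\theta^{-m-1}\,\psi^p.
\end{equation}
We recall two descriptions of $\psi^p$. They are usually stated without supports, so we include a proof; compare \cite[\S8]{HKT} for the method.

\begin{lemma}\label{lem:psi}
Let $P$ be a bounded complex of vector bundles on $\PP^m$, in non-negative homological degrees and exact off $X$.
\begin{enumerate}[(i)]
\item If $\omega\in F$ is a primitive $p$-th root of unity, then $\psi^p[P]=\sum_{w\in\Z/p}\zeta^w[(P^{\otimes p})_w]$, where the index $w$ denotes the $\omega^w$-eigenspace of the cyclic permutation.
\item If $F=\Fp$, then $\psi^p[P]=[\Fr^*P]$, where $\Fr$ is the Frobenius of $\PP^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be a strict polynomial functor over $F$, homogeneous of degree $p$. Applying $G$ to the simplicial bundle associated with $P$, and normalizing, gives a class in $K_0(X)$. This class is additive in short exact sequences of functors. It thus depends only on the character of $G$, since the characters of the simple functors are linearly independent (\cite[Theorem~3.2]{FS} and \cite[\S3.5]{Gre}). The shuffle map is a quasi-isomorphism compatible with permutations, so tensor products of functors give tensor products of complexes, and $W\mapsto(W^{\otimes p})_w$ gives $[(P^{\otimes p})_w]$.

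The Newton polynomial in the exterior powers has as character the $p$-th power sum. So does the Frobenius twist. So does $\sum_w\zeta^w(W^{\otimes p})_w$, because the basis tensors not of the form $e^{\otimes p}$ fall into free orbits, and $\sum_w\zeta^w=0$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
Assume that $F$ contains a primitive $p$-th root of unity $\omega$. Then $A^{\otimes p}$ is an admissible module of dimension $p(d+1)$ over $S=R^{\otimes p}$, and
\[
p\,h(A^{\otimes p})=\psi_p[\Oc_X].
\]
\end{proposition}
\begin{proof}
Give weight $w$ to the $\omega^w$-eigenspace of the cyclic permutation. The span of the $p$ copies of $t_i$ has a basis with one vector of each weight. We identify $t_i$ with their average, and take the vectors of nonzero weight as the variables $y_s$. Then $S\to S/(y)=R$ is the multiplication map, and $A^{\otimes p}/(y)=A$.

If $P$ is a finite graded free resolution of $A$ over $R$, then $P^{\otimes_Fp}$ resolves $A^{\otimes p}$ over $S$. So $\Tor^S_*(A^{\otimes p},R)$ is the homology of $P^{\otimes_Rp}$. Lemma~\ref{lem:psi} gives $\theta^{m+1}h(A^{\otimes p})=\psi^p[\Oc_X]$, and we apply \eqref{eq:euler}.
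\end{proof}

In characteristic $p$, we replace the $p$-th power of $\Spec A$ by the main component of its scheme of $(p-1)$-jets, and the cyclic permutation by a derivation.

\begin{proposition}\label{prop:jets}
Assume that $F=\Fp$. For a suitable $S$, there are an admissible module $B$ of dimension $p(d+1)$ and elements $v_a\in\Z[\zeta]\otimes K_0(X)$ such that
\[
p\,h(B)=\sum_{a=0}^{p-1}\ell^a\,\psi_p(v_a)\qquad\text{and}\qquad\sum_{a=0}^{p-1}\rank v_a=1.
\]
\end{proposition}
\begin{proof}
\emph{The algebra $B$.} Inverting the nonzero homogeneous elements of $A$ gives a ring $E=F(X)[t^{\pm1}]$, with $t$ of degree $1$. Let $f_1,\dots,f_d$ be a separating transcendence basis of $F(X)$, and put $z_{0,0}=t$ and $z_{s,0}=tf_s$. Adjoin to $E$ variables $z_{s,j}$ of degree $1$ and weight $j$, for $0\leq s\leq d$ and $0<j<p$. (Here weights are integers, which we reduce modulo $p$ when applying $h$.) The $dz_{s,j}$ with $0\leq j<p$ form a basis of the differentials of $E[z]$. So there is a unique derivation $D$ of $E[z]$ with
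\[
Dz_{s,j}=z_{s,j+1}\quad(0\leq j<p-1),\qquad Dz_{s,p-1}=0.
\]
It preserves degrees and raises weights by $1$. We have $D^p=0$, since $D^p$ is a derivation killing every $z_{s,j}$.

Let $B\subset E[z]$ be the $A$-algebra generated by the $D^jt_i$. It is stable under $D$. So is its localization $E\otimes_AB$, which therefore equals $E[z]$. Comparing transcendence degrees, we get $\dim B=p(d+1)$.

\emph{The ring $S$.} For $0\leq i\leq m$ and $0<j<p$, put
\[
g_{ij}=D^{p-1}\big((D^{j-1}t_i)^{p-1}\big).
\]
This element is killed by $D$. It has degree $p-1$, and its weight $j(p-1)$ is prime to $p$. By Leibniz's rule,
\[
g_{ij}\equiv(p-1)!\,(D^jt_i)^{p-1}\mod(D^{j+1}t_i,\dots,D^{p-1}t_i).
\]
By descending induction on $j>0$, each $D^jt_i$ is nilpotent in $B/(g)$. So $B/(g)$ is finite over $A$. By induction on the weight, $B$ is then finite over $S=R[y_{ij}]$, where $y_{ij}$ acts as $g_{ij}$. It is killed by $I$, hence admissible.

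\emph{Computation of $h(B)$.} The ring $R$ is finite and free over its subring $R'$ of $p$-th powers, and $D$ is linear over $S'=R'[y_{ij}]$. For a bigraded $S'$-subquotient $Q$ of $B$, put $h'(Q)=h(R\otimes_{R'}Q)$; this is an additive function of $Q$. With $\xi_i=t_i\otimes1-1\otimes t_i$, we have $R\otimes_{R'}B=B[\xi_0,\dots,\xi_m]/(\xi_0^p,\dots,\xi_m^p)$. Filtering by the powers of the ideal $(\xi)$ gives one shifted copy of $B$ for each monomial. Thus
\begin{equation}\label{eq:PR}
h'(B)=\theta^{m+1}h(B).
\end{equation}
Let $C$ be the kernel of $D$ on $B$, and $C_n=C\cap D^nB$. The map $D^n$ identifies $\ker D^{n+1}/\ker D^n$ with $C_n$, raising weights by $n$. Since $\sum_{n=0}^{p-1}\zeta^{-n}=0$, we obtain
\begin{equation}\label{eq:chi}
h'(B)=\sum_{n=0}^{p-1}\zeta^{-n}h'(C_n)=-\sum_{n=0}^{p-1}\zeta^{-n}h'(C/C_n).
\end{equation}
For $b\in B$ and $c\in C$ we have $(D^{p-1}b)c=D^{p-1}(bc)\in C_n$. Hence every $g_{ij}$ kills $C/C_n$. This module is therefore finite over $R'$, and $h'(C/C_n)=[R\otimes_{R'}(C/C_n)]$.

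Let $Q$ be a weight component of $C/C_n$. For $0\leq a<p$, the sum $\bigoplus_eQ_{pe+a}$ of its parts of degree $pe+a$ is a graded $A$-module, on which $f\in A$ acts as $f^p$. Call $\mathcal{Q}_a$ the associated coherent sheaf on $X$. The sheaf associated with $R\otimes_{R'}Q$ is $\bigoplus_a(\Fr^*\mathcal{Q}_a)(-a)$. As $\Fr$ is flat on $\PP^m$, its class is $\sum_a\ell^a\psi^p[\mathcal{Q}_a]$ by Lemma~\ref{lem:psi}. Together with \eqref{eq:euler}, \eqref{eq:PR} and \eqref{eq:chi}, this gives the first formula.

\emph{The rank.} After tensoring with $E$, the Koszul complex of the $g_{ij}$ on $B$ is, in each integer weight, a finite complex of finite free $E$-modules. Taking Euler characteristics shows that $\rank h(B)$ is the value at $q=\zeta$ of the Hilbert series $\prod_{j=1}^{p-1}(1-q^j)^{-d-1}$ of $E[z]$. This value is $p^{-d-1}$. The second formula now follows from the first one and \eqref{eq:rank}.
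\end{proof}

\section{Decomposition of the Adams operation}\label{sec:main}
\begin{proposition}\label{prop:estimate}
For every variety $X$ and every $x\in\Kf{d}{X}$, we have $\psi_p(x)\in\pi^{-pd}\Lambda(X)$.
\end{proposition}
\begin{proof}
Over a given field, it suffices to treat $x=[\Oc_X]$ with $X\subset\PP^m$ closed and integral of dimension $d$. Indeed, open restrictions and closed push-forwards commute with $\psi_p$ and preserve $\Lambda$.

If $F$ contains a primitive $p$-th root of unity, we apply Proposition~\ref{prop:cyclic} and Lemma~\ref{lem:dim}. Any field of characteristic not $p$ acquires such a root in an extension of degree $\lambda$ dividing $p-1$. Pushing forward from that extension gives $\lambda\psi_p(x)\in\pi^{-pd}\Lambda$, and we use \eqref{eq:cancel}.

If $F=\Fp$, we use induction on $d$. In Proposition~\ref{prop:jets}, the difference $v_a-\rank(v_a)[\Oc_X]$ lies in $\Z[\zeta]\otimes\Kf{d-1}{X}$. So Lemma~\ref{lem:dim} and the induction hypothesis give
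\[
\Big(\sum_a\rank(v_a)\,\ell^a\Big)\,\psi_p[\Oc_X]\in\pi^{-pd}\Lambda.
\]
The first factor is $1$ plus a multiple of $1-\ell$, hence is an automorphism of $\Lambda$ by Lemma~\ref{lem:line}.

Finally let $F$ be any field of characteristic $p$. Then $X$ comes by base change from a closed subscheme $\mathcal{X}\subset\PP^m\times U$, where $U$ is the spectrum of a finitely generated subring of $F$. Put $e=\dim U$. After shrinking $U$, we may assume that it is smooth over $\Fp$ and that $\dim\mathcal{X}=d+e$. The flat pull-back to $X$ maps $\Kf{i+e}{\mathcal{X}}$ into $\Kf{i}{X}$, hence $\Lambda(\mathcal{X})$ into $\pi^e\Lambda(X)$. It sends $\psi_p[\Oc_{\mathcal{X}}]$ to $p^{-e}\psi_p[\Oc_X]$, because it commutes with $\psi^p$ and trivializes $T_U$. So $\psi_p[\Oc_X]$ lies in $p^e\pi^{e-p(d+e)}\Lambda=\pi^{-pd}\Lambda$.
\end{proof}

Returning to integer coefficients, we obtain \cite[Theorem~6.2]{Hau} with no assumption on $X$.

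\begin{theorem}\label{th:main}
Let $X$ be a variety over any field, and $x\in\Kf{d}{X}$. There are elements $x_k\in\Kf{d-k(p-1)}{X}$, with $x_0\equiv x$ modulo $\Kf{d-1}{X}$, such that
\[
\psi_p(x)=\sum_{k=0}^{\lfloor d/(p-1)\rfloor}p^{-d-k}\otimes x_k\quad\text{in }\Z[1/p]\otimes K_0(X).
\]
\end{theorem}
\begin{proof}
The statement is additive in $x$. If it holds for $x$ and some $d'<d$, it holds for $x$ and $d$: multiply the $x_k$ by $p^{d-d'}$. We may thus assume that $X$ is integral of dimension $d$ and that $x=[\Oc_X]$. By Proposition~\ref{prop:estimate},
\[
p^d\psi_p(x)\in\sum_{n=0}^d\pi^{-n}\,\Z[\zeta]\cdot\Kf{d-n}{X}.
\]
Let $\rho\colon\Z[\zeta,1/p]\to\Z[1/p]$ be the coefficient of $1$ in the basis $1,\pi,\dots,\pi^{p-2}$. It maps $\pi\Z[\zeta]$ into $\Z\cap\pi\Z[\zeta]=p\Z$. For $k=\lfloor n/(p-1)\rfloor$ we have $\pi^{-n}\in p^{-k-1}\pi\Z[\zeta]$, so $\rho$ maps $\pi^{-n}\Z[\zeta]$ into $p^{-k}\Z$. Applying $\rho\otimes\id$ gives the decomposition. By \eqref{eq:rank} the element $x_0$ has rank $1$, which is the required congruence.
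\end{proof}

\section{Reduced Steenrod operations}\label{sec:st}
To obtain the functorial properties of the operations, we use the following standard facts.

The operation $\psi_p$ commutes with proper push-forwards and external products. For a local complete intersection morphism $f$ with virtual tangent bundle $T_f$, we have $\psi_pf^*=\theta^p(-T_f)f^*\psi_p$. See \cite[Th\'eor\`eme~7]{Sou} and \cite{Hau-dual}.

The rule $[Z]\mapsto[\Oc_Z]$ defines surjections $\varphi\colon\CH_i(X)\to\gr_iK_0(X)$ \cite[Example~15.1.5]{Ful}. They commute with proper push-forwards, external products and field extensions, and turn $c_1(L)$ into $1-[L]^{-1}$. By \cite[Theorem~18.3]{Ful} there is a map $\tau\colon K_0(X)\to\CH(X)\otimes\Q$ commuting with proper push-forwards, such that $\tau f^*=\td(T_f)f^*\tau$, and $\tau[\Oc_Z]=[Z]$ up to terms of lower dimension.

Call $X$ \emph{torsion-free} if $\CH(X)$ is. Then $\tau$ shows that $\varphi$ is bijective, and that $x\in\Kf{i}{X}$ if and only if $\tau(x)$ has no terms of dimension greater than $i$. Consequently the pull-back along a local complete intersection morphism $X\to Y$ of relative dimension $e$ shifts the filtration by $e$, and commutes with $\varphi$.\\

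Write $\Ch=\CH/p$. For any variety $X$, there is a surjection
\[
\iota\colon\Ch(X)\to\Lambda/\pi\Lambda,\qquad[Z]\mapsto\pi^{\dim Z}[\Oc_Z].
\]

\begin{lemma}\label{lem:inj}
Let $X$ be torsion-free, $i\geq0$, and $a_j\in\Kf{j}{X}$. If $\sum_j\pi^ja_j$ lies in $\pi\Lambda+\pi^{i+1}\Z[\zeta]\cdot K_0(X)$, then the class of $a_i$ in $\Ch_i(X)$ is zero. In particular $\iota$ is bijective.
\end{lemma}
\begin{proof}
Put $G=\Z[\zeta]\otimes K_0(X)$ and $G_j=\Z[\zeta]\otimes\Kf{j}{X}$. The group $G$ and its quotients $G/G_j$ have no torsion. By assumption, $\pi^i(a_i-\pi b)\in G_{i-1}$ for some $b\in G$. Hence $a_i-\pi b\in G_{i-1}$, and then $b\in G_i$. So $a_i$ vanishes in $G_i/(G_{i-1}+\pi G_i)=\Ch_i(X)$.
\end{proof}

Let $\ww$ be the multiplicative characteristic class acting on $\Ch$ with $\ww(L)=1+c_1(L)^{p-1}$, and let $\ww_k$ be its component of degree $k(p-1)$.

\begin{lemma}\label{lem:bott}
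Let $\eta\in K^0(X)$ have constant rank $r$. Then $p^{-r}\theta^p(\eta)$ is an automorphism of $\Lambda$, and $p^{-r}\theta^p(\eta)\circ\iota=\iota\circ\sum_k(-1)^k\ww_k(\eta)$.
\end{lemma}
\begin{proof}
A tower of flag bundles has a rational section over each integral subvariety, so push-forward from it is surjective on $\Lambda$ and on $\Ch$. By the projection formula and multiplicativity, we may assume that $\eta=[L]$. Put $c=(1-[L]^{-1})/\pi$. Then $p^{-1}\theta^p(L)=\prod_{w=1}^{p-1}(1+\zeta^wu_w^{-1}c)$. This operator is unipotent by Lemma~\ref{lem:line}, and reduces to $1-c^{p-1}$ modulo $\pi$.
\end{proof}

\begin{remark}\label{rem:old}
Under the assumption of \cite{Hau}, the group $\Kf{d}{X}$ is generated, modulo $\Kf{d-1}{X}$, by elements $z$ with $\lambda z\equiv f_*[\Oc_Z]$. Here $\lambda$ is prime to $p$, the morphism $f\colon Z\to X$ is projective, and $Z$ is a local complete intersection of pure dimension $d$. By Lemma~\ref{lem:bott},
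\[
\psi_pf_*[\Oc_Z]=f_*\big(\theta^p(-T_Z)[\Oc_Z]\big)\in p^{-d}\pi^{-d}\Lambda=\pi^{-pd}\Lambda.
\]
Induction on $d$ and \eqref{eq:cancel} give Proposition~\ref{prop:estimate} for such an $X$, without Sections~\ref{sec:dim} and~\ref{sec:jets}. This is Haution's computation, with $\Lambda$ replacing the gamma filtration and the B\'ezout identity.
\end{remark}

Let $X$ be torsion-free, and let $x\in\Kf{d}{X}$ represent $\alpha\in\Ch_d(X)$. Choose $x_k$ as in Theorem~\ref{th:main}, and let $\St_k(\alpha)$ be its class in $\Ch_{d-k(p-1)}(X)$. Since $\pi^{p-1}/p\equiv-1$ modulo $\pi$, we have
\begin{equation}\label{eq:st}
(\pi p)^d\,\psi_p(x)\equiv\iota\Big(\sum_k(-1)^k\St_k(\alpha)\Big)\mod\pi\Lambda.
\end{equation}
By Proposition~\ref{prop:estimate}, the left side lies in $\pi\Lambda$ when $x\in\Kf{d-1}{X}+p\Kf{d}{X}$. So by Lemma~\ref{lem:inj}, the class $\St_k(\alpha)$ is independent of all choices and additive in $\alpha$. We put $\St=\sum_k\St_k$.

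\begin{proposition}\label{prop:st}
Let $X$ and $Y$ be torsion-free varieties.
\begin{enumerate}[(a)]
\item We have $\St_0=\id$.
\item If $f\colon X\to Y$ is proper, then $\St f_*=f_*\St$.
\item If $X\times Y$ is torsion-free, then $\St(\alpha\times\beta)=\St(\alpha)\times\St(\beta)$.
\item If $f\colon X\to Y$ is a local complete intersection morphism, then $\St f^*=\ww(-T_f)f^*\St$.
\item If $X$ is smooth, then $\ww(T_X)\St$ is a ring homomorphism. Let $\St^k$ be its component of degree $k(p-1)$. For $\alpha\in\Ch^q(X)$, we have $\St^q(\alpha)=\alpha^p$, and $\St^k(\alpha)=0$ for $k>q$.
\end{enumerate}
\end{proposition}
\begin{proof}
Statement (a) is the congruence for $x_0$. The other formulas are homogeneous, so the signs in \eqref{eq:st} and Lemma~\ref{lem:bott} cancel. Statements (b) and (c) follow from \eqref{eq:st} and the same properties of $\psi_p$. For (d), we may assume that $f$ has constant relative dimension $e$. We then apply Lemma~\ref{lem:bott} to
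\[
(\pi p)^{d+e}\psi_p(f^*x)=p^e\theta^p(-T_f)\cdot\pi^ef^*\big((\pi p)^d\psi_p(x)\big).
\]

For (e), let $X$ be connected of dimension $n$, and let $x$ represent $\alpha$. As $\psi^p=\theta^p(T_X)\psi_p$, the element $\pi^{n-q}p^{-q}\psi^p(x)$ of $\Lambda$ reduces to $\iota(\sum_k(-1)^k\St^k\alpha)$. The first claim follows, since $\psi^p$ is a ring homomorphism and $\varphi$ commutes with pull-back along the diagonal. The $p$-th Newton polynomial is congruent to $(\lambda^1)^p$ modulo $p$, so
\[
\pi^{n-q}p^{-q}\psi^p(x)\in(\pi^{p-1}/p)^q\,\pi^{n-pq}x^p+\pi^{n-pq+1}\Z[\zeta]\cdot K_0(X).
\]
By Lemma~\ref{lem:inj}, the classes $\sum_k(-1)^k\St^k\alpha$ and $(-1)^q\alpha^p$ agree in dimensions at most $n-pq$. This is the second claim.
\end{proof}

\begin{theorem}
Let $X$ be a variety over any field $F$, and let $\overline{F}/F$ be an extension such that $X_{\overline{F}}$ is torsion-free. Then each $\St_k$ preserves the reduced Chow group, that is, the image of $\Ch(X)\to\Ch(X_{\overline{F}})$.
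\end{theorem}
\begin{proof}
If $\alpha$ comes from $X$, then $x$ can be chosen over $F$. So can the $x_k$, by Theorem~\ref{th:main}. Their classes come from $\Ch(X)$ because $\varphi$ is surjective.
\end{proof}

These restrictions are the reduced Steenrod operations of \cite{Hau}, and they inherit the formulas of Proposition~\ref{prop:st}. The theorem applies to every projective homogeneous variety under a semisimple group, since such a variety is cellular over an algebraic closure.

\section{Integrality and a degree formula}\label{sec:deg}
Let $\tau_i$ be the component of $\tau$ in dimension $i$. The first assertion below is the conjecture stated in the introduction of \cite{Hau-int}. The second is \cite[Theorem~8.1]{Hau}, without the assumption on cycles.

\begin{theorem}
Let $X$ be a variety, $x\in\Kf{d}{X}$ and $0\leq i\leq d$. Then $p^{\lfloor(d-i)/(p-1)\rfloor}\tau_i(x)$ lies in the image of $\CH_i(X)\otimes\Z_{(p)}$. If $X$ is projective, it carries a zero-cycle of degree $\lambda\,p^{\lfloor d/(p-1)\rfloor}\chi(X,x)$ for some $\lambda$ prime to $p$.
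\end{theorem}
\begin{proof}
We fix $i$ and use induction on $d$. The case $d=i$ is clear, and $\tau_i$ vanishes on $\Kf{i-1}{X}$. We have $\tau_i\psi_p=p^{-i}\tau_i$ by \cite[\S2]{Hau-int}, so Theorem~\ref{th:main} gives
\[
(p^{d-i}-1)\,\tau_i(x)=\tau_i(x_0-x)+\sum_{k\geq1}p^{-k}\tau_i(x_k).
\]
For $d>i$, the factor on the left is a unit of $\Z_{(p)}$, and each term on the right satisfies the required bound by induction. The second assertion is the case $i=0$, since $\deg\tau_0(x)=\chi(X,x)$.
\end{proof}

\begin{thebibliography}{BMTW17}

\bibitem[AE25]{AE} T.~Annala and E.~Elmanto, \emph{Motivic Steenrod operations at the characteristic via infinite ramification}, arXiv:2506.05585.

\bibitem[Ati66]{Ati} M.~F. Atiyah, \emph{Power operations in $K$-theory}, Quart. J. Math. Oxford (2) \textbf{17} (1966), 165--193.

\bibitem[BH26]{BH} T.~Bachmann and M.~J. Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.

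\bibitem[Bro03]{Bro} P.~Brosnan, \emph{Steenrod operations in Chow theory}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1869--1903.

\bibitem[BMTW17]{BMTW} M.~K. Brown, C.~Miller, P.~Thompson and M.~E. Walker, \emph{Cyclic Adams operations}, J. Pure Appl. Algebra \textbf{221} (2017); arXiv:1601.05072.

\bibitem[FS97]{FS} E.~M. Friedlander and A.~Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. \textbf{127} (1997), 209--270.

\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GS87]{GS} H.~Gillet and C.~Soul\'e, \emph{Intersection theory using Adams operations}, Invent. Math. \textbf{90} (1987), 243--277.

\bibitem[Gre80]{Gre} J.~A. Green, \emph{Polynomial representations of $\mathrm{GL}_n$}, Lecture Notes in Math. \textbf{830}, Springer, 1980.

\bibitem[HKT17]{HKT} T.~Harris, B.~K\"ock and L.~Taelman, \emph{Exterior power operations on higher $K$-groups via binary complexes}, Ann. K-Theory \textbf{2} (2017); arXiv:1607.01685.

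\bibitem[Hau09]{Hau-th} O.~Haution, \emph{Steenrod operations and quadratic forms}, Ph.D. thesis, Universit\'e Paris~6, 2009.

\bibitem[Hau10a]{Hau} O.~Haution, \emph{Reduced Steenrod operations and resolution of singularities}, arXiv:1006.1480.

\bibitem[Hau10b]{Hau-dual} O.~Haution, \emph{Duality and the topological filtration}, arXiv:1006.1482; Math. Ann. \textbf{357} (2013).

\bibitem[Hau11]{Hau-int} O.~Haution, \emph{Integrality of the Chern character in small codimension}, arXiv:1103.4084; Adv. Math. \textbf{231} (2012).

\bibitem[Kap96]{Kap} M.~Kapranov, \emph{On the $q$-analog of homological algebra}, arXiv:q-alg/9611005.

\bibitem[Kho16]{Kho} M.~Khovanov, \emph{Hopfological algebra and categorification at a root of unity: the first steps}, J. Knot Theory Ramifications \textbf{25} (2016).

\bibitem[K\"oc98]{Koc} B.~K\"ock, \emph{Riemann--Roch for tensor powers}, arXiv:math/9802012.

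\bibitem[Nor00]{Nor} M.~V. Nori, \emph{The Hirzebruch--Riemann--Roch theorem}, Michigan Math. J. \textbf{48} (2000), 473--482.

\bibitem[PR08]{PR} R.~Pink and D.~R\"ossler, \emph{On the Adams--Riemann--Roch theorem in positive characteristic}, with an appendix by B.~K\"ock, arXiv:0812.0254.

\bibitem[Pri19]{Pri} E.~Primozic, \emph{Motivic Steenrod operations in characteristic $p$}, arXiv:1903.11185.

\bibitem[Sou85]{Sou} C.~Soul\'e, \emph{Op\'erations en $K$-th\'eorie alg\'ebrique}, Canad. J. Math. \textbf{37} (1985), 488--550.

\bibitem[Voe03]{Voe} V.~Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 1--57.

\end{thebibliography}
\end{document}
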